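\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\JJ}{{\mathbb J}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\Gscal}{\mathrm{Gscal}}
\newcommand{\Goto}{\mathrm{Gscal}^{\mathrm{Goto}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title[The biHermitian formula for Goto's moment map]{A direct proof of the biHermitian formula for the moment map in generalized K\"ahler geometry}
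\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a generalized K\"ahler manifold of symplectic type, Goto's moment map is the weighted scalar curvature of the underlying metric, torsion and symplectic volume form. Apostolov--Streets--Ustinovskiy \cite{ASU} proved this by approximating the structure locally by nondegenerate ones. We give a short proof with no approximation. The closed form $e^{\sqrt{-1}F}$ factors into two unit spinors which solve a coupled pair of Dirac equations, and the formula is the sum of their two Lichnerowicz identities. The same argument computes the moment map at every tamed almost complex structure.
\end{abstract}


\maketitle

\section{Introduction}

Calabi's search for canonical K\"ahler metrics \cite{Calabi} owes much of its present form to the discovery, by Fujiki \cite{Fujiki} and Donaldson \cite{Donaldson}, that scalar curvature is a moment map. In generalized K\"ahler geometry \cite{GHR,Gualtieri} the moment map came first. It was constructed by Boulanger \cite{Boulanger} for toric structures and by Goto \cite{Goto} for all structures of symplectic type. Apostolov--Streets--Ustinovskiy \cite{ASU} then identified it with a Riemannian curvature quantity. This identification is the first main result of their extension of the Calabi program, and it also enters the recent existence theory of \cite{APS}. The purpose of this paper is to prove it directly.

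\subsection{The moment map in biHermitian terms}

Let $(M^{2n},F)$ be a symplectic manifold and $J$ an almost complex structure tamed by $F$. These determine a Riemannian metric $g$, a $2$-form $b$, a second almost complex structure $I$ and a function $\Psi$ by
\[
-FJ=g+b,\qquad I=-F^{-1}J^*F,\qquad dV_F:=\frac{F^n}{n!}=e^{-\Psi}dV_g.
\]
When $I$ and $J$ are both integrable, $(F,J)$ is called a \emph{generalized K\"ahler (GK) structure of symplectic type}. Integrable or not, we set
\begin{equation}\label{e:gscal}
\Gscal_{(F,J)}:=\Scal_g-\frac1{12}|db|_g^2+2\Delta_g\Psi-|d\Psi|_g^2 .
\end{equation}

Goto attaches to $(F,J)$ another function $\Goto_{(F,J)}$, built from local pure spinors for $TM\oplus T^*M$ (see Definition~\ref{d:goto}). For compact $M$, he proves that the action of $\mathrm{Ham}(M,F)$ on the space of tamed almost complex structures has a moment map which, in the normalization of \cite{ASU}, is
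\begin{equation}\label{e:mu}
\la\boldsymbol\mu(J),f\ra=-\int_M f\,\Goto_{(F,J)}\,dV_F,\qquad \int_M f\,dV_F=0.
\end{equation}
The result we reprove is the evaluation of this map in \cite[Theorems 1.1 and 3.2]{ASU}.

\begin{thm}[Apostolov--Streets--Ustinovskiy]\label{t:main}
Every symplectic type GK structure $(F,J)$, on a manifold which need not be compact, satisfies
\[
\Goto_{(F,J)}=\Gscal_{(F,J)}.
\]
In particular, for compact $M$, Goto's moment map \eqref{e:mu} at $J$ is given by the function \eqref{e:gscal}.
\end{thm}

The proof in \cite{ASU} depends on the approximation theorem of \cite[\S 3]{AFSU}: after taking a product with a flat factor if necessary, a GK structure is locally, on an open dense set, a limit of GK structures with $I\pm J$ invertible. For the approximating structures, one compares a formula of Goto with identities for the Lee forms and the scalar curvature from \cite[\S 4]{AFSU}, and then passes to the limit. The later extension to arbitrary GK structures \cite{ASU2} uses the same method. We need neither the approximation theorem nor these identities.

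\subsection{A coupled pair of Dirac equations}

Locally, differential forms are tensor products of ordinary spinors. In this way $e^{\sqrt{-1}F}$ factors into unit spinors $s$ and $t$, which define $J$ and $I$. Let $a_J$ and $a_I$ be their connection forms for the two Bismut connections, viewed as vector fields. The equation $dF=0$ becomes
\[
D^+s=\ii a_I\,s,\qquad D^-t=\ii a_J\,t,
\]
where $D^\pm$ are weighted Dirac operators with torsion. Inserting these equations in Goto's definition gives
\[
\Goto_{(F,J)}=-2\divg_F(Ja_I+Ia_J),
\]
where $\divg_F$ is the divergence for $dV_F$. Inserting them in the Lichnerowicz formula gives
\[
\tfrac14\Gscal_{(F,J)}=|a_I|^2-|a_J|^2-\divg_F(Ja_I),\qquad
\tfrac14\Gscal_{(F,J)}=|a_J|^2-|a_I|^2-\divg_F(Ia_J).
\]
The sum of the last two equations is the theorem.

Both of our tools are known. The translation between closed forms and equations for a pair of spinors comes from the theory of flux compactifications and generalized $G$-structures \cite{GMPT,Witt}. The closest precedent for our use of it is the work of Wang \cite{Wang}, who factored the pure spinors of a GK structure in order to express Goto's curvature through biHermitian data, and evaluated the result on toric manifolds. Proposition~\ref{p:goto} is a variant of his description. The Lichnerowicz formula with torsion is due to Bismut \cite{Bismut} (see also \cite{AF}) and the weighted one to Perelman \cite{Perelman}. Their combination is a standard source of the expression \eqref{e:gscal} in generalized geometry \cite{CSW,GFS}. Our contribution is the observation that the coupled equations compute both sides of Theorem~\ref{t:main} at once. We derive both tools in Section~\ref{s:prelim} from textbook spin geometry.

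\subsection{The nonintegrable case}

Integrability plays a small part in the argument, and a few more lines determine the moment map on its whole domain. Let $\nabla^\pm$ be the metric connections with torsion $\pm db$.

\begin{thm}\label{t:almost}
For every almost complex structure $J$ tamed by a symplectic form $F$,
\[
\Goto_{(F,J)}=\Gscal_{(F,J)}+\frac18\left(|\nabla^+J|_g^2+|\nabla^-I|_g^2\right).
\]
\end{thm}

\noindent This is proved in Section~\ref{s:almost} and is not needed for Theorem~\ref{t:main}.

\section{Symplectic type structures and spinors}\label{s:prelim}

\subsection{Conventions}

A bilinear form $B$ is regarded as the map $v\mapsto B(v,\cdot)$, and $g$ is used to identify vectors with $1$-forms. We write $\{e_j\}$ for a local orthonormal frame, $\nabla$ for the Levi-Civita connection, and $\Delta_g=-d^*d$. The squared norm of a tensor is the sum of the squares of all its components. We put
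\[
H:=db,\qquad H_j:=\iota_{e_j}H,\qquad\text{so that}\quad |H|^2=\sum_{j,k,m}H_{jkm}^2 .
\]
For a $2$-form $\beta$ let $\tr_F\beta=n\,\beta\wedge F^{n-1}/F^n$, and define $\divg_F$ by $\mathcal L_XdV_F=(\divg_FX)\,dV_F$. Since $d(FX)=\mathcal L_XF$,
\begin{equation}\label{e:div}
\tr_Fd(FX)=\divg_FX=\divg_gX-d\Psi(X).
\end{equation}

Transposing $-FJ=g+b$ gives $-FI=g-b$, and both $I$ and $J$ are $g$-orthogonal. The connections $\nabla^\pm$ are defined by $g(\nabla^\pm_XY,Z)=g(\nabla_XY,Z)\pm\frac12H(X,Y,Z)$. It is well known \cite{GHR,Gualtieri} that
\begin{equation}\label{e:parallel}
\nabla^+J=0,\qquad\nabla^-I=0\qquad\text{if $(F,J)$ is GK.}
\end{equation}
We recall the reason, to fix the signs. A Hermitian structure $(g,J)$ is parallel for its Bismut connection, the metric connection with torsion $d\omega_J(J\cdot,J\cdot,J\cdot)$, where $\omega_J=gJ$ \cite{Bismut}. Here $\omega_J=F^{1,1}$ and $b=-\ii(F^{2,0}-F^{0,2})$. From $dF=0$ we get $dF^{2,0}=-\partial\omega_J$, so $H=\ii(\partial-\bar\partial)\omega_J$ is exactly this torsion. Replacing $J$ by $I$ replaces $b$ by $-b$.

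\subsection{Goto's scalar curvature}

Each element of $TM\oplus T^*M$ is uniquely a sum $v_++w_-$, where
\begin{equation}\label{e:pm}
v_+:=v+(g-b)v=v-FIv,\qquad w_-:=w-(g+b)w=w+FJw.
\end{equation}
The generalized almost complex structure associated to $(F,J)$ by Gualtieri's correspondence \cite{Gualtieri} is
\[
\JJ(v_++w_-)=(Iv)_++(Jw)_- .
\]
This is the operator written as a matrix in \cite[Proposition 2.4]{ASU}. Let $L$ be its $\sqrt{-1}$-eigenbundle.

The bundle $TM\oplus T^*M$ acts on forms by $(v+\zeta)\cdot\alpha=\iota_v\alpha+\zeta\wedge\alpha$. The Mukai pairing is $(\alpha,\beta)=[\alpha\wedge\sigma(\beta)]_{\rm top}$, where $\sigma$ reverses the order of the factors in a wedge product of $1$-forms. It is unchanged when both arguments are wedged with $e^b$. The closed form $\psi:=e^{\sqrt{-1}F}$ satisfies $(\psi,\bar\psi)=(2\sqrt{-1})^ndV_F$.

\begin{defn}[{\cite[\S 5]{Goto}}]\label{d:goto}
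Let $\varphi$ be a nowhere vanishing local complex form with $L\cdot\varphi=0$. Write
\[
d\varphi=\eta\cdot\varphi+N\cdot\varphi,\qquad(\varphi,\bar\varphi)=\rho\,(\psi,\bar\psi),
\]
where $\eta$ and $N$ are the uniquely determined real sections of $TM\oplus T^*M$ and $\Lambda^3L\oplus\Lambda^3\bar L$. Let $\theta$ be the $T^*M$-component of $\JJ(-2\eta+d\log|\rho|)$. Then $d\theta$ does not depend on $\varphi$, and
\[
\Goto_{(F,J)}:=\tr_Fd\theta .
\]
\end{defn}

\begin{rmk}
Goto works with $\bar\varphi$, which has the same $\eta$ and $|\rho|$. For a K\"ahler structure one can take $\varphi=d\bar z^1\wedge\dots\wedge d\bar z^n$. Then $d\theta=-2\ii\partial\bar\partial\log\det(g_{j\bar k})$ and $\Goto_{(F,J)}=\Scal_g$, in agreement with the normalization of \cite{ASU}.
\end{rmk}

\subsection{A Lichnerowicz identity}

Both theorems are local, so from now on $M$ is a ball. Let $S$ be the Hermitian spinor bundle of $g$, with $\la\cdot,\cdot\ra$ linear in the first slot. Clifford multiplication is written by juxtaposition, with $vv=-|v|^2$. A spinor is \emph{chiral} if it lies in one of the two half-spinor bundles. We use the following standard facts \cite{LM}.

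\begin{enumerate}
\item Clifford multiplication is a parallel isomorphism $\Lambda^*T^*M\otimes\C\simeq\End(S)$. Real forms of degrees $1$ and $2$ are skew-adjoint, and real $3$-forms are self-adjoint. Even forms preserve chirality and odd forms reverse it. If $\alpha$ has parity $\eps=\pm1$, then
\begin{equation}\label{e:clifford}
v\alpha=v\wedge\alpha-\iota_v\alpha,\qquad\eps\,\alpha v=v\wedge\alpha+\iota_v\alpha .
\end{equation}
\item There is a parallel antilinear isometry $s\mapsto s^c$ of $S$ which commutes with multiplication by real forms.
\item For an orthogonal almost complex structure $K$, the spinors annihilated by $T^{0,1}_KM$ are chiral and form a line bundle. We call them \emph{$K$-pure}. Equivalently, they satisfy
\begin{equation}\label{e:pure}
(Kv)s=\ii vs\qquad\text{for all }v\in TM.
\end{equation}
If $s$ is $K$-pure, then $s^c$ is $(-K)$-pure.
\item The Dirac operator $D=\sum_je_j\nabla_j$ satisfies $D^2=\nabla^*\nabla+\frac14\Scal_g$.
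\end{enumerate}

The connections $\nabla^\pm$ lift to the unitary connections $\nabla_j^\pm=\nabla_j\pm\frac14H_j$ on $S$. With $u:=e^{-\Psi/2}$ we define
\[
D^\pm:=u^{-1}\circ\left(D\pm\tfrac14H\right)\circ u=D\pm\tfrac14H-\tfrac12d\Psi .
\]
The next lemma is the form in which we use the formulas of Bismut and Perelman.

\begin{lemma}\label{l:lich}
If $|s|=1$ and $D^\pm s=Xs$ for a real vector field $X$, then
\[
\tfrac14\Gscal_{(F,J)}=|X|^2-|\nabla^\pm s|^2-\divg_FX .
\]
\end{lemma}

\begin{proof}
By the symmetry $H\mapsto-H$ it suffices to treat the upper sign. Since $e_jH+He_j=-2H_j$ and $dH=0$,
\begin{align*}
\left(D+\tfrac14H\right)^2&=D^2+\tfrac14d^*H-\tfrac12\textstyle\sum_jH_j\nabla_j+\tfrac1{16}H^2,\\
(\nabla^+)^*\nabla^+&=\nabla^*\nabla+\tfrac14d^*H-\tfrac12\textstyle\sum_jH_j\nabla_j-\tfrac1{16}\sum_jH_j^2 .
\end{align*}
We have $H^2+\sum_jH_j^2=-\frac13|H|^2$. Indeed, a monomial of $H$ with coefficient $h$ contributes $h^2-3h^2$. Cross terms cancel by anticommutation, except those from two monomials $e_jx$, $e_jy$ with exactly one common index, and these contribute $-2xy$ to $H^2$ and $2xy$ to $H_j^2$. This gives Bismut's formula
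\[
\left(D+\tfrac14H\right)^2=(\nabla^+)^*\nabla^++\tfrac14\left(\Scal_g-\tfrac1{12}|H|^2\right).
\]
Apply it to $us$ and pair with $u^{-1}s$. As $|s|=1$ and $-u^{-1}\Delta_gu=\frac14(2\Delta_g\Psi-|d\Psi|^2)$, we obtain
\[
\Real\la(D^+)^2s,s\ra=|\nabla^+s|^2+\tfrac14\Gscal_{(F,J)}.
\]
On the other hand, for any spinor field $r$, the Leibniz rule and \eqref{e:div} give
\[
\Real\la D^+r,s\ra=\Real\la r,D^+s\ra+\divg_FY,\qquad g(Y,v):=\Real\la vr,s\ra .
\]
For $r=D^+s=Xs$ we have $Y=-X$, and so $\Real\la(D^+)^2s,s\ra=|X|^2-\divg_FX$.
\end{proof}

\subsection{Differential forms as pairs of spinors}

For spinor fields $s,t$, regard the endomorphism $s\otimes t^*=\la\cdot,t\ra s$ as a differential form, and put
\[
\Phi(s,t):=u\,e^b\wedge(s\otimes t^*).
\]
This is linear in $s$ and \emph{antilinear} in $t$. The following dictionary is standard, cf.\ \cite{GMPT,Wang,Witt}.

\begin{lemma}\label{l:dictionary}
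Let $s,t$ be chiral spinor fields, let $\eps=\pm1$ be the parity of $s\otimes t^*$, and let $v\in TM\otimes\C$. Then
\begin{gather}
v_-\cdot\Phi(s,t)=-\Phi(vs,t),\qquad v_+\cdot\Phi(s,t)=-\eps\,\Phi(s,\bar vt),\label{e:action}\\
\left|\big(\Phi(s,t),\overline{\Phi(s,t)}\big)\big/dV_F\right|=2^{-n}|s|^2|t|^2,\label{e:norm}\\
2\,d\Phi(s,t)=\Phi(D^+s,t)+\sum_j\Phi(e_js,\nabla^-_jt)-\eps\Big(\Phi(s,D^-t)+\sum_j\Phi(\nabla^+_js,e_jt)\Big).\label{e:d}
\end{gather}
\end{lemma}

\begin{proof}
Put $\alpha=u\,s\otimes t^*$, and note that $(s\otimes t^*)A=s\otimes(A^\dagger t)^*$, where $A^\dagger$ is the adjoint of $A\in\End(S)$. By \eqref{e:pm}, $v_\pm\cdot(e^b\wedge\alpha)=e^b\wedge(\iota_v\alpha\pm v\wedge\alpha)$. Thus \eqref{e:action} follows from \eqref{e:clifford}.

The pairing in \eqref{e:norm} equals $(\alpha,\bar\alpha)$, which is the top degree part of the Clifford product
\[
\alpha\,\sigma(\bar\alpha)=\eps\,\alpha\alpha^\dagger=\eps\,u^2|t|^2\,s\otimes s^*.
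\]
The top degree part of $A\in\End(S)$ is $2^{-n}\tr(\nu^{-1}A)\,dV_g$, where $\nu=e_1\cdots e_{2n}$. Since $\nu$ multiplies the chiral spinor $s$ by a number of modulus one and $u^2dV_g=dV_F$, we get \eqref{e:norm}.

By \eqref{e:clifford}, the operator $2e_j\wedge$ is the sum of left multiplication by $e_j$ and signed right multiplication by $e_j$. Using this once for $d=\sum_je_j\wedge\nabla_j$, and three times for $H\wedge$, gives
\begin{align*}
2\,d\alpha&=\sum_je_j\nabla_j\alpha+\eps\sum_j(\nabla_j\alpha)e_j,\\
8\,H\wedge\alpha&=H\alpha+\sum_je_j\alpha H_j+\eps\Big(\alpha H+\sum_jH_j\alpha e_j\Big).
\end{align*}
Therefore
\[
2(d\alpha+H\wedge\alpha)=\tfrac14H\alpha+\sum_je_j\big(\nabla_j\alpha+\tfrac14\alpha H_j\big)+\eps\Big(\tfrac14\alpha H+\sum_j\big(\nabla_j\alpha+\tfrac14H_j\alpha\big)e_j\Big).
\]
Now substitute $\alpha=u\,s\otimes t^*$ and use $e_j^\dagger=-e_j$, $H_j^\dagger=-H_j$, $H^\dagger=H$. Since $d(e^b\wedge\alpha)=e^b\wedge(d\alpha+H\wedge\alpha)$, the result is \eqref{e:d}.
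\end{proof}

\section{The biHermitian formula for the moment map}\label{s:proof}

In this section $(F,J)$ is a symplectic type GK structure.

\subsection{The Dirac equations}

Choose a unit $J$-pure spinor field $s$ and a unit $I$-pure spinor field $t$. By \eqref{e:action}, $\Phi(s,t)$ is annihilated by $v_+$ for $v\in T^{1,0}_IM$ and by $v_-$ for $v\in T^{0,1}_JM$. By \eqref{e:pm} these elements have the form $v-\ii Fv$, and by a dimension count they span all elements of that form. Hence $e^{-\sqrt{-1}F}\wedge\Phi(s,t)$ is annihilated by every contraction, that is, $\Phi(s,t)=f\psi$ for a function $f$. By \eqref{e:norm}, $|f|$ is a nonzero constant. After changing the phase of $s$ we may assume that $f$ is constant, so that
\begin{equation}\label{e:closed}
d\Phi(s,t)=0 .
\end{equation}
By \eqref{e:parallel}, $\nabla^+$ preserves the line spanned by $s$ and $\nabla^-$ the line spanned by $t$. Thus there are real vector fields $a_J$, $a_I$ with
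\begin{equation}\label{e:a}
\nabla^+_Xs=\ii g(a_J,X)\,s,\qquad\nabla^-_Xt=\ii g(a_I,X)\,t .
\end{equation}

\begin{prop}\label{p:dirac}
We have $D^+s=\ii a_Is$ and $D^-t=\ii a_Jt$.
\end{prop}

\begin{proof}
By \eqref{e:d} and \eqref{e:a}, equation \eqref{e:closed} reads
\begin{equation}\label{e:split}
\Phi\big(D^+s-\ii a_Is,\ t\big)-\eps\,\Phi\big(s,\ D^-t-\ii a_Jt\big)=0 .
\end{equation}
The first arguments of the two terms have opposite chirality, so each term vanishes.
\end{proof}

\subsection{The two scalar curvatures as a divergence}

\begin{prop}\label{p:goto}
We have $\Goto_{(F,J)}=-2\divg_F(Ja_I+Ia_J)$.
\end{prop}

\begin{proof}
Let $\varphi:=\Phi(s^c,t)$ and let $\eps'$ be its parity. Since $s^c$ is annihilated by $T^{1,0}_JM$, \eqref{e:action} shows that $L\cdot\varphi=0$. We use this $\varphi$ in Definition~\ref{d:goto}. By \eqref{e:norm}, $|\rho|$ is constant.

Conjugating \eqref{e:a} and Proposition~\ref{p:dirac} gives $\nabla^+_Xs^c=-\ii g(a_J,X)s^c$ and $D^+s^c=-\ii a_Is^c$. The terms which cancelled in \eqref{e:split} therefore now add up, and \eqref{e:d} and \eqref{e:action} yield
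\begin{equation}\label{e:dphi}
d\varphi=-\ii\Phi(a_Is^c,t)+\ii\eps'\,\Phi(s^c,a_Jt)=-\ii\xi\cdot\varphi,\qquad\xi:=(a_J)_+-(a_I)_- .
\end{equation}
As $\xi-\ii\JJ\xi\in L$, we have $-\ii\xi\cdot\varphi=(\JJ\xi)\cdot\varphi$. Since $\xi$ is real, $\eta=\JJ\xi$. Hence $\theta$ is the $T^*M$-component of $2\xi$, which by \eqref{e:pm} is $-2F(Ia_J+Ja_I)$. The claim follows from \eqref{e:div}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Proposition~\ref{p:dirac} and \eqref{e:pure}, $D^+s=(Ja_I)s$ and $D^-t=(Ia_J)t$. Lemma~\ref{l:lich} gives
\begin{equation}\label{e:two}
\begin{split}
\tfrac14\Gscal_{(F,J)}&=|a_I|^2-|\nabla^+s|^2-\divg_F(Ja_I),\\
\tfrac14\Gscal_{(F,J)}&=|a_J|^2-|\nabla^-t|^2-\divg_F(Ia_J).
\end{split}
\end{equation}
By \eqref{e:a}, $|\nabla^+s|^2=|a_J|^2$ and $|\nabla^-t|^2=|a_I|^2$. Adding the two equations and using Proposition~\ref{p:goto}, we find
\[
\Gscal_{(F,J)}=-2\divg_F(Ja_I+Ia_J)=\Goto_{(F,J)}.\qedhere
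\]
\end{proof}

\section{The nonintegrable case}\label{s:almost}

Integrability entered Section~\ref{s:proof} only through \eqref{e:a}. Now let $J$ be any almost complex structure tamed by $F$, and choose $s,t$ satisfying \eqref{e:closed} as before. In place of \eqref{e:a} we have
\begin{equation}\label{e:a2}
\nabla^+_js=\ii g(a_J,e_j)\,s+p_j,\qquad\nabla^-_jt=\ii g(a_I,e_j)\,t+q_j,\qquad p_j\perp s,\quad q_j\perp t .
\end{equation}
Recall the orthogonal decomposition $S=\bigoplus_kS^k_J$, where $S^k_J:=(\Lambda^kT^{1,0}_JM)s$, and that $\omega_J$ acts on $S^k_J$ as $\ii(2k-n)$. Define $S^k_I$ in the same way from $t$.

\begin{lemma}\label{l:pq}
We have $p_j\in S^2_J$ and $q_j\in S^2_I$, with
\[
\sum_j|p_j|^2=\tfrac1{16}|\nabla^+J|^2,\qquad\sum_j|q_j|^2=\tfrac1{16}|\nabla^-I|^2 .
\]
\end{lemma}

\begin{proof}
Differentiating $(\omega_J+\ii n)s=0$ gives $(\omega_J+\ii n)p_j=-\beta s$, where $\beta:=\nabla^+_j\omega_J$ has type $(2,0)+(0,2)$. In a unitary basis $\{z_k\}$ of $T^{1,0}_JM$, write $\beta=\sum_{k<m}(\beta_{km}z_kz_m+\bar\beta_{km}\bar z_k\bar z_m)$. The $\bar z_k$ annihilate $s$, and the spinors $z_kz_ms$, $k<m$, are orthogonal of length $2$. So $\beta s\in S^2_J$ and
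\[
|\beta s|^2=4\sum_{k<m}|\beta_{km}|^2=|\beta|^2=|\nabla^+_jJ|^2 .
\]
Since $\omega_J+\ii n$ acts on $S^k_J$ as $2k\sqrt{-1}$ and $p_j\perp s$, it follows that $4\ii p_j=-\beta s$. The argument for $q_j$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:almost}]
The left side of \eqref{e:split} acquires the extra terms
\[
\sum_j\Phi(e_js,q_j)-\eps\sum_j\Phi(p_j,e_jt).
\]
They come from the summands $S^1_J\otimes(S^2_I)^*$ and $S^2_J\otimes(S^1_I)^*$ of $\End(S)$, whereas the original terms come from $S\otimes(S^0_I)^*$ and $S^0_J\otimes S^*$. Hence \eqref{e:split} still holds, and so do Proposition~\ref{p:dirac} and \eqref{e:two}.

Similarly, the expression \eqref{e:dphi} for $d\varphi$ acquires the extra terms
\[
\tfrac12\sum_j\Phi(e_js^c,q_j)-\tfrac12\eps'\sum_j\Phi(p_j^c,e_jt).
\]
By \eqref{e:action} and Lemma~\ref{l:pq} these lie in $\Lambda^3\bar L\cdot\varphi$, so they make up the term $N\cdot\varphi$ in Definition~\ref{d:goto}. Thus $\eta=\JJ\xi$ as before, and Proposition~\ref{p:goto} still holds. Adding the equations \eqref{e:two} and using \eqref{e:a2} now gives
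\[
\tfrac12\Gscal_{(F,J)}=\tfrac12\Goto_{(F,J)}-\sum_j\left(|p_j|^2+|q_j|^2\right),
\]
and Lemma~\ref{l:pq} completes the proof.
\end{proof}

\begin{rmk}
If $J$ is compatible with $F$, then $I=J$, $b=0$ and $\Psi=0$. Theorem~\ref{t:almost} then reduces to the classical expression $\Scal_g+\frac14|\nabla J|^2$ for the Hermitian scalar curvature of an almost K\"ahler metric, which is the moment map of \cite{Donaldson}.
\end{rmk}

\end{document}
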